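\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Q}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\hpol}{h_{\mathrm{pol}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\tS}{\widetilde S}
\newcommand{\tf}{\widetilde f}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{The Range of Polynomial Entropy on Compact Surfaces}
\author{Claude}
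\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all possible values of the polynomial entropy of homeomorphisms of every compact surface. The main step is a gap theorem of Morse--Hedlund type. If a continuous surjection of a compact connected surface $S$ has fewer than linearly many distinguishable orbit segments, then it is a homeomorphism, and it is either periodic or has exactly $\chi(S)$ periodic points. So if $\chi(S)<0$, polynomial entropy takes no value in $(0,1)$ and vanishes only for periodic homeomorphisms. There are no other restrictions, even in the smooth category. Every compact manifold of dimension at least two carries a $C^\infty$ diffeomorphism with any prescribed polynomial entropy in $[1,\infty]$, and with any prescribed value in $[0,\infty]$ if it admits a circle action. In particular all values occur on the sphere, which answers a question recorded by Roth, Roth and Snoha.
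\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the values that polynomial entropy can take in dimension two. Let $f$ be a continuous selfmap of a compact metric space, and let $\sep(n,\eps,f)$ be the largest number of orbit segments of length $n$ which can be told apart at precision $\eps$. The \emph{polynomial entropy}
\[
\hpol(f)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac{\log\sep(n,\eps,f)}{\log n}
\]
was introduced by Marco~\cite{Mar} as a way of comparing systems with zero topological entropy.

Roth, Roth and Snoha~\cite{RRS} asked which spaces are \emph{rigid} for this invariant, meaning that some values are forbidden, and which are \emph{flexible}. They proved that on the interval every finite value is an integer, while every value in $[0,\infty]$ is attained by a homeomorphism of a suitable continuum. Homeomorphisms of the circle~\cite{Lab} and of local dendrites~\cite{DK} have polynomial entropy $0$ or $1$. On general continua even pointwise periodic homeomorphisms realize all values~\cite{DKP}.

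For surfaces the following is known.
\begin{itemize}
\item The one-point compactifications of Brouwer homeomorphisms realize exactly the values in $\{1\}\cup[2,\infty]$ on the sphere~\cite{HL}. The examples are smooth away from the fixed point.
\item Morse--Smale diffeomorphisms of surfaces have integer polynomial entropy~\cite{CdP}.
\item On the torus, the numbers $\sep(n,\eps,f)$ can be unbounded and grow arbitrarily slowly~\cite{CP}; see also~\cite{CPR}. On the disc, the annulus and the torus there are Anosov--Katok diffeomorphisms of any finite smoothness with positive finite polynomial entropy~\cite{BKW}.
\item The numbers $\sep(n,\eps,f)$ are bounded for every $\eps$ exactly when $f$ is equicontinuous~\cite{BHM}, and an equicontinuous homeomorphism of a surface of negative Euler characteristic is periodic~\cite[Theorem 5.3]{BK}. The same conclusion holds if some iterates converge uniformly to the identity~\cite{KP}.
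\item A homeomorphism has at least linear orbit growth if it has a non-recurrent point~\cite{ACM,CP}, or if it acts on homology like a Dehn twist~\cite{CP}.
\end{itemize}
To our knowledge the range of $\hpol$ on homeomorphisms was not known for any surface. The last remark of~\cite{RRS} points out that for the sphere the values in $(0,1)\cup(1,2)$ were undecided. We show that the answer depends only on the sign of the Euler characteristic. For every compact connected surface $S$,
\begin{equation}\label{E:range}
\{\hpol(f)\colon f\text{ is a homeomorphism of }S\}=
\begin{cases}
[0,\infty] & \text{if }\chi(S)\geq0,\\
\{0\}\cup[1,\infty] & \text{if }\chi(S)<0.
\end{cases}
\end{equation}
The set is the same for continuous surjections and for $C^\infty$ diffeomorphisms, see Theorem~\ref{T:values}.

\medskip

{\bf Rigidity.} By the theorem of Morse and Hedlund~\cite{MH}, a sequence is eventually periodic unless it has at least $n+1$ subwords of each length $n$. The slowly growing examples quoted above show that general dynamical systems obey no such dichotomy. Our main result, Theorem~\ref{T:rigid}, says that the dichotomy holds again on surfaces with $\chi(S)<0$. A continuous surjection of such a surface either is a periodic homeomorphism, or satisfies
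\[
\sep(n,\eps,f)\geq cn\qquad\text{for some $\eps,c>0$ and all $n$.}
\]
On the other surfaces the only exceptions are homeomorphisms with exactly $\chi(S)$ periodic points, as many as an irrational rotation has. No smoothness and no invariant area are assumed. The statement may be compared with Polterovich's linear lower bound for the growth of derivatives of area-preserving diffeomorphisms~\cite{Pol}.

The proof has two parts. Sublinear growth gives every orbit an approximate period, and we use these periods to show that a suitable lift to the universal cover has no wandering points. Then the theory of Le Calvez and Tal~\cite{LT} for zero entropy homeomorphisms of the sphere leads to an arc along which a rotation number varies. Such an arc splits into linearly many distinguishable pieces.

\medskip

{\bf Flexibility.} Theorem~\ref{T:large} realizes every value in $[1,\infty]$ by a $C^\infty$ diffeomorphism supported in a ball, in any dimension at least two. Theorem~\ref{T:small} realizes every value in $(0,1)$ by a $C^\infty$ diffeomorphism of any such manifold with a circle action. Hence spheres and tori of dimension at least two are completely flexible. In dimension at least three and without a circle action we do not decide whether values in $(0,1)$ occur.

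\section{Terminology and Background Results}

A \emph{surface} is a compact connected $2$-manifold. It may be non-orientable and may have boundary. We write $\T=\R/\Z$. A map is \emph{periodic} if some iterate of it is the identity. A point is \emph{recurrent} if it lies in its own $\omega$-limit set. It is \emph{wandering} if it has a neighborhood which is disjoint from all its forward images; such a neighborhood is also called wandering. If a homeomorphism of a compact metric space has no wandering points, then by Baire's theorem its recurrent points are dense.

\subsection{Counting orbits}

For a map $f$ of a metric space put $d_n(x,y)=\max_{0\le t<n}d(f^tx,f^ty)$. A set is \emph{$(n,\eps)$-separated} if its points are at mutual $d_n$-distance greater than $\eps$, and $\sep(n,\eps,f)$ is the largest size of such a set. For a compact set $K$, let $\cov(n,\eps,f,K)$ be the least number of sets of $d_n$-diameter at most $\eps$ needed to cover $K$. We omit $K$ when it is the whole space. Since
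\[
\cov(n,2\eps,f)\le\sep(n,\eps,f)\le\cov(n,\eps,f),
\]
either quantity can be used to compute $\hpol(f)$. The result does not depend on the metric~\cite{Mar}.

We will use the following observation, which goes back at least to Manning~\cite{Man}. It holds because $\Psi(K)$ is an interval.
\begin{equation}\label{E:chain}
\parbox{0.85\textwidth}{If a connected set $K$ is covered by $N$ sets, on each of which a continuous function $\Psi\colon K\to\R$ oscillates by at most $D$, then $\Psi$ oscillates by at most $ND$ on $K$.}
\end{equation}

\subsection{Homeomorphisms of the sphere with zero entropy}\label{SS:LT}

Let $G$ be an orientation preserving homeomorphism of a $2$-sphere $\Sigma$. An \emph{invariant annulus} is an open set $A\subseteq\Sigma$ homeomorphic to $\T\times\R$ such that $G(A)=A$ and $G|_A$ is isotopic to the identity. The complement of two fixed points is an example. Identify $A$ with $\T\times\R$, let $\check G$ be a lift of $G|_A$ to $\R^2$, and let $T(x,y)=(x+1,y)$.

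A point $z\in A$ is \emph{non-escaping} if its $\omega$-limit set meets $A$. Let $\check z$ be a lift of such a point. We say that $z$ has \emph{rotation number} $\rho(z)$ if the first coordinate of $(\check G^{n_i}\check z-\check z)/n_i$ tends to $\rho(z)$ whenever $n_i\to\infty$ and the points $G^{n_i}z$ stay in a compact subset of $A$. Changing the lift adds an integer to $\rho$. For a recurrent point, $\rho(z)=\lim a_i/n_i$ whenever $n_i\to\infty$ and $T^{-a_i}\check G^{n_i}\check z\to\check z$.

There is a \emph{Birkhoff connection} from $z$ to $z'$ if every neighborhood of $z$ has a forward image meeting any given neighborhood of $z'$. Points which lie on a common cycle of such connections belong to the same \emph{Birkhoff recurrence class}.

The next theorem collects Theorems A, B, G and Proposition F of~\cite{LT}, in this order. They are stated there for maps without topological horseshoes, and a horseshoe forces positive entropy. For smooth area-preserving maps, results of this kind are due to Franks and Handel~\cite{FH}.

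\begin{thm}[Le Calvez and Tal]\label{T:LT}
Let $G$ be an orientation preserving homeomorphism of $\Sigma$ with zero topological entropy.
\begin{enumerate}
\item In an invariant annulus every non-escaping point has a rotation number. The function $\rho$ is continuous on the set of points which are non-escaping and non-wandering.
\item In the complement of two fixed points, all non-escaping points of a given Birkhoff recurrence class of $G$ have the same rotation number.
\item Every recurrent point which is not fixed lies in an invariant annulus without fixed points.
\item In an invariant annulus without fixed points, the rotation number of a recurrent point is not an integer.
\end{enumerate}
\end{thm}

\begin{cor}\label{C:annulus}
Let $G$ be as in Theorem~\ref{T:LT}, let $a\neq b$ be fixed points, and let $\rho$ be the rotation number for a lift $\check G$ of $G$ on $A=\Sigma\setminus\{a,b\}$. Let $z\in A$ be recurrent.
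\begin{enumerate}
\item If $z$ lies in an invariant annulus which has no fixed points and separates $a$ from $b$, then $\rho(z)\notin\Z$.
\item If $\rho(z)=0$, then the lifts of $z$ are recurrent for $\check G$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The preimage of this annulus in the universal cover of $A$ is its own universal cover, with the same deck group. So $z$ has the same rotation number in both annuli, and Theorem~\ref{T:LT}(4) applies.

(2) This is clear if $z$ is fixed. Otherwise $z$ lies in an invariant annulus $A'$ without fixed points. Then $A'\subseteq A$, and by (1) the annulus $A'$ is inessential in $A$. So the component $\check A'$ of its preimage which contains $\check z$ projects homeomorphically onto $A'$, and $\check G(\check A')=T^j\check A'$ for some $j$. If $n_i\to\infty$ and $G^{n_i}z\to z$, then $T^{-jn_i}\check G^{n_i}\check z\to\check z$. Hence $j=\rho(z)=0$ and $\check z$ is recurrent.
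\end{proof}

Two classical fixed point theorems will also be needed. By Brouwer's theorem, an orientation preserving homeomorphism of the plane with a recurrent point has a fixed point~\cite{Fr}. By the Cartwright--Littlewood theorem, an orientation preserving homeomorphism of the plane has a fixed point in every invariant non-separating continuum~\cite{CL}. The latter also holds for proper subcontinua of the sphere, since the map can be changed away from the continuum so as to fix a point.

The following standard fact lets us apply Theorem~\ref{T:LT} to compactified covering spaces.

\begin{lem}\label{L:zero}
Let $G$ be a homeomorphism of a compact metric space which is the identity outside an invariant open set $O$. Let $\pi\colon O\to S$ be a covering map onto a surface such that $\pi G=f\pi$, where $f$ is a homeomorphism of $S$ with zero topological entropy. Then $G$ has zero topological entropy.
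\end{lem}

\begin{proof}
An ergodic measure $\mu$ of $G$ is either a point mass or is carried by $O$. In the second case its conditional measures on the countable fibres of $\pi$ are atomic. The mass of the atom at a point is an invariant function, hence constant almost everywhere. So $(G,\mu)$ is a finite extension of $(f,\pi_*\mu)$ and has zero entropy. Now use the variational principle.
\end{proof}

\section{Sublinear Complexity}

\begin{definition}
A continuous selfmap $f$ of a compact metric space has \emph{sublinear complexity} if
\[
\liminf_{n\to\infty}\frac{\sep(n,\eps,f)}{n}=0\qquad\text{for every }\eps>0.
\]
\end{definition}

Every map with $\hpol(f)<1$ has this property. It fails exactly when $\sep(n,\eps,f)\ge cn$ for some $\eps,c>0$ and all $n$. It does not depend on the metric, and it passes to factors. It passes to iterates because $\sep(n,\eps,f^q)\le\sep(qn,\eps,f)$. It implies zero topological entropy, since entropy can be computed with a lower limit~\cite[Chapter 7]{Wal}.

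The next lemma is an approximate form of the pigeonhole argument behind the Morse--Hedlund theorem.

\begin{lem}\label{L:periods}
Let $f$ be a surjection with sublinear complexity. For every $\eps>0$ there is $N$ such that for each point $x$ there is $k\in\{1,\dots,N\}$ with
\[
d(f^{t+k}x,f^tx)\le\eps\qquad\text{for all }0\le t\le N.
\]
\end{lem}

\begin{proof}
Choose $n$ such that $N=\sep(n,\eps,f)$ satisfies $n>2N$. Given $x$, choose $x'$ with $f^Nx'=x$. There are $0\le i<j\le N$ with $d_n(f^ix',f^jx')\le\eps$. Put $k=j-i$. For $0\le t\le N$ the time $t+N-i$ is less than $n$, and at this time the two orbits are at $f^tx$ and $f^{t+k}x$.
\end{proof}

We call $k$ an \emph{approximate period} of $x$. Two approximate periods can be applied in either order, as in the periodicity theorem of Fine and Wilf~\cite{FW}. We use this now, and again in Lemma~\ref{L:cyclic}.

\begin{cor}\label{C:homeo}
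A surjection with sublinear complexity is a homeomorphism, and all its points are recurrent.
\end{cor}

\begin{proof}
Recurrence is the case $t=0$ of Lemma~\ref{L:periods}; for homeomorphisms it is also in~\cite{ACM,CP}. Suppose that $fx=fy$. Given $\eps$, let $k$ and $l$ be approximate periods of $x$ and $y$. In the list
\[
x,\qquad f^kx=f^ky,\qquad f^{k+l}y=f^{k+l}x,\qquad f^lx=f^ly,\qquad y
\]
consecutive points are within $\eps$ of each other. So $d(x,y)\le4\eps$ for all $\eps>0$.
\end{proof}

\begin{lem}\label{L:lift}
Let $S$ be a closed Riemannian surface, let $\pi\colon\tS\to S$ be a covering with the lifted metric, and let $\tf$ be a lift of a continuous map $f\colon S\to S$. There is $\eps_0>0$ such that the following hold for $0<\eps\le\eps_0$.
\begin{enumerate}
\item If $d(y,y')\le\eps$ and $d_n(\pi y,\pi y')\le\eps$, then $d_n(y,y')\le\eps$.
\item If $f$ has sublinear complexity and $K\subseteq\tS$ is compact, then
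\[
\liminf_{n\to\infty}\frac{\cov(n,\eps,\tf,K)}{n}=0.
\]
\item If in addition $K$ is connected, then $\liminf_{n\to\infty}\diam(\tf^nK)/n=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $r>0$ such that $\pi$ preserves the distance between any two points which are within $r$ of each other. The lift $\tf$ is uniformly continuous, so there is $\eps_0\le r$ such that $\eps_0$-close points have $r$-close images. Then (1) follows by induction on $n$.

Cover $K$ by $C$ sets of diameter at most $\eps$. By (1), $\cov(n,\eps,\tf,K)\le C\cov(n,\eps,f)$, which gives (2). Applying~\eqref{E:chain} to the functions $y\mapsto d(\tf^ny,\tf^ny_0)$, $y_0\in K$, we get $\diam(\tf^nK)\le\eps\cov(n+1,\eps,\tf,K)$, which gives (3).
\end{proof}

\section{Rigidity of Polynomial Entropy on Surfaces}

\subsection{The gap theorem}

\begin{thm}[Gap theorem]\label{T:rigid}
Let $S$ be a compact connected surface and let $f\colon S\to S$ be a continuous surjection. At least one of the following holds.
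\begin{enumerate}
\item[(a)] There are $\eps,c>0$ such that $\sep(n,\eps,f)\ge cn$ for all $n\geq1$. In particular $\hpol(f)\ge1$.
\item[(b)] The map $f$ is a periodic homeomorphism.
\item[(c)] We have $\chi(S)\ge0$, and $f$ is a homeomorphism with exactly $\chi(S)$ periodic points.
\end{enumerate}
\end{thm}

\begin{proof}[Proof outline]
If (a) fails, then $f$ is a homeomorphism with sublinear complexity. The essential case is that of a closed orientable surface, where we have to show that $f$ is periodic as soon as it has more than $\chi(S)$ periodic points. In positive genus, Proposition~\ref{P:lift} provides a lift of an iterate which commutes with the deck group and has a fixed point. Proposition~\ref{P:nw} shows that this lift has no wandering points. Proposition~\ref{P:twist} then shows that it is the identity, and treats the sphere at the same time. The pieces are assembled in Subsection~\ref{SS:end}.
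\end{proof}

Until Subsection~\ref{SS:end}, $S$ is a closed orientable surface with a metric of constant curvature, $\pi\colon\tS\to S$ is its universal cover, and $\Gamma$ is the deck group. In genus one we identify $\Gamma$ with a lattice in $\R^2$. In higher genus we use the following facts. Each nontrivial element of $\Gamma$ is a translation along a geodesic, its \emph{axis}. Commuting nontrivial elements have the same axis. The elements which preserve a given axis form an infinite cyclic group.

\begin{prop}\label{P:lift}
Let $S$ have positive genus and let $f$ be a homeomorphism of $S$ with sublinear complexity. If $S$ is the torus, assume that $f$ has a periodic point. After replacing $f$ by an iterate, $f$ preserves orientation and has a lift $\tf$ which commutes with $\Gamma$ and has a fixed point $p$. Moreover
\begin{equation}\label{E:displ}
D(n):=\max_{y\in\tS}d(\tf^ny,y)=o(n).
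\end{equation}
\end{prop}

\begin{proof}
We may assume that $f$ preserves orientation. Suppose that its mapping class has infinite order. By the Nielsen--Thurston classification (by linear algebra for the torus), after passing to an iterate this class is a nontrivial product of Dehn twists about disjoint curves, or has an Anosov or pseudo-Anosov piece. In either case there are a closed curve $\sigma$ and $c>0$ such that a closed geodesic homotopic to $f^n(\sigma)$ has length at least $cn$ for all large $n$, see~\cite{FM}. Let $K$ be a lift of $\sigma$, traversed once, and let $\tf$ be any lift of $f$. This length is at most the distance between the endpoints of $\tf^nK$, which contradicts Lemma~\ref{L:lift}(3).

So we may assume that $f$ is isotopic to the identity. On the torus every lift commutes with $\Gamma$. We pass to an iterate with a fixed point and choose a lift which has one too. In higher genus we lift the isotopy and get a lift $\tf$ commuting with $\Gamma$. It has a fixed point, for otherwise the direction of the geodesic from $y$ to $\tf y$ would define a nowhere vanishing vector field on $S$.

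Let $K\ni p$ be compact and connected with $\Gamma K=\tS$. Then $D(n)\le\diam K+\diam(\tf^nK)$. The sequence $D(n)$ is subadditive, so $D(n)/n$ converges, and by Lemma~\ref{L:lift}(3) the limit is zero.
\end{proof}

\subsection{Wandering points in the universal cover}

In this subsection $f$, $\tf$ and $p$ are as in the conclusion of Proposition~\ref{P:lift}. All points of $S$ are recurrent, but a priori their lifts could drift away at sublinear speed. Let $W$ be the set of wandering points of $\tf$. It is open, and both $\tf$ and $\Gamma$ permute its connected components.

\begin{lem}\label{L:cyclic}
The stabilizer $H\le\Gamma$ of a component $U$ of $W$ is trivial or infinite cyclic.
\end{lem}

\begin{proof}
\emph{Genus at least two.} It is enough to show that any two elements $\eta_1,\eta_2\in H$ commute. Fix $y_0\in U$ and a compact connected set $K\subseteq U$ containing $y_0$, $\eta_1y_0$ and $\eta_2y_0$. Choose $\eps\le\eps_0$ so small that every nontrivial element of $\Gamma$ moves every point by more than $8\eps$, and
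\begin{equation}\label{E:far}
d(\tf^ky,y)>2\eps\qquad\text{for all }y\in K,\ k\ge1.
\end{equation}
This is possible because $K$ is covered by finitely many wandering open sets. Take $N$ from Lemma~\ref{L:periods}. Call $\gamma\in\Gamma$ a \emph{period} of $y\in\tS$ if
\[
d_{N+1}(\tf^ky,\gamma y)<2\eps\qquad\text{for some }1\le k\le N.
\]
By Lemmas~\ref{L:periods} and~\ref{L:lift}(1) every point has a period. By~\eqref{E:far} the periods of points of $K$ are nontrivial. A period of $y$ is also a period of all points near $y$.

Let $\gamma,\gamma'$ be periods of $y$, with times $k,l$. Since $l\le N$,
\[
d(\tf^{k+l}y,\gamma\gamma'y)\le d(\tf^{l}\tf^ky,\tf^l\gamma y)+d(\gamma\tf^ly,\gamma\gamma'y)<4\eps.
\]
By symmetry $d(\tf^{k+l}y,\gamma'\gamma y)<4\eps$, and so $\gamma\gamma'=\gamma'\gamma$. Thus all periods of a point $y\in K$ have the same axis. This axis is a locally constant function of $y$, hence constant on $K$. If $\gamma$ is a period of $y_0$, then $\eta_i\gamma\eta_i^{-1}$ is a period of $\eta_iy_0$. So $\eta_1$ and $\eta_2$ preserve the axis, and therefore they commute.

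\smallskip

\emph{Genus one.} Suppose that $H$ contains two independent vectors $h_1,h_2$. Join a point $y_0\in U$ to $y_0+h_1$ and to $y_0+h_2$ by paths in $U$. Translates of these paths form loops in $U$ which follow the boundaries of arbitrarily large parallelograms centred at $y_0$, within a fixed distance. So $U$ contains a loop $K_1$ which separates $p$ from $\infty$. Choose $h\in H$ so large that $p+h$ lies in the unbounded component of $\R^2\setminus K_1$. Let $K\subseteq U$ be a continuum containing $K_1$ and $K_1+h$. In the sphere $\R^2\cup\{\infty\}$, the set $K$ separates any two of the three fixed points $p$, $p+h$, $\infty$. The same is true of $\tf^tK$.

We claim that $\tf^tK$ meets $K$ for every $t$. If not, then $\tf^tK$ lies in a single component $O$ of the complement of $K$. The complement of $O$ in the sphere is connected, misses $\tf^tK$, and contains at least two of the three fixed points. This is impossible.

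So for each $t\geq0$ there is $y_t\in K$ with $\tf^ty_t\in K$. Choose $\eps\le\eps_0$ such that the closed $\eps$-neighborhood $K'$ of $K$ lies in $W$. It is covered by a finite number $B$ of wandering sets, so no orbit visits it more than $B$ times. If a set of $d_n$-diameter at most $\eps$ contains $y_t$, where $t<n$, then all its points are in $K'$ at time $t$. Hence it contains $y_t$ for at most $B$ values $t<n$. Thus $\cov(n,\eps,\tf,K)\ge n/B$ for all $n$, contrary to Lemma~\ref{L:lift}(2).
\end{proof}

\begin{prop}\label{P:nw}
The lift $\tf$ has no wandering points.
\end{prop}

\begin{proof}
Suppose that $y\in W$. Let $U$ be its component and let $H$ be the stabilizer of $U$. Since $\pi y$ is recurrent, there are $q\ge1$ and $\eta\in\Gamma$ with $\tf^qU=\eta U$. The set $\tf^qU$ also has stabilizer $H$, so $\eta H\eta^{-1}=H$.

By Corollary~\ref{C:homeo} the point $\pi y$ is recurrent for $f^q$. So there are $n_i\to\infty$ and $\gamma_i\in\Gamma$ with
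\[
\gamma_i^{-1}\tf^{qn_i}y\to y.
\]
For large $i$ the component $\gamma_i^{-1}\eta^{n_i}U$ meets $U$, and so $\gamma_i\in\eta^{n_i}H$. By~\eqref{E:displ} we have $d(y,\gamma_iy)=o(n_i)$.

We claim that $H$ and $\eta$ lie in a common infinite cyclic group $\langle\tau\rangle\le\Gamma$. This is clear if $H$ is trivial. Otherwise $H$ is infinite cyclic by Lemma~\ref{L:cyclic}. In genus at least two, $\eta$ normalizes $H$ and so preserves its axis. On the torus, $\gamma_i\in n_i\eta+H$ and $\gamma_i/n_i\to0$, so $\eta$ lies on the line spanned by $H$. The claim follows in both cases.

Hence $\gamma_i=\tau^{a_i}$ with $a_i=o(n_i)$. The map $\tf^q$ induces a homeomorphism of the open annulus $\tS/\langle\tau\rangle$. It preserves orientation and moves points a bounded distance. So it extends to the two-point compactification, fixing both added points, and by Lemma~\ref{L:zero} the extension has zero entropy. The image of $y$ in the annulus is recurrent, and its rotation number for the lift $\tf^q$ is $\lim a_i/n_i=0$. By Corollary~\ref{C:annulus}(2), $y$ is recurrent for $\tf^q$. This contradicts $y\in W$.
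\end{proof}

\subsection{A twisting argument}

\begin{prop}\label{P:twist}
Let $f$ be an orientation preserving homeomorphism of $S$ with sublinear complexity. Assume either that $S$ is the sphere and $f$ has at least three fixed points, or that $S$ has positive genus and $f$ has a lift $\tf$ as in Proposition~\ref{P:lift}. Then $f$ is the identity.
\end{prop}

\begin{proof}
\emph{Step 1: A homeomorphism of the sphere.}
If $S$ is the sphere, put $\Sigma=\tS=S$, $G=\tf=f$ and $E=\emptyset$. Otherwise add the circle at infinity to $\tS$ and attach a closed disc $E$ along this circle. This gives a sphere $\Sigma=\tS\sqcup E$. Since $\tf$ moves points a bounded distance, it extends by the identity on $E$ to a homeomorphism $G$ of $\Sigma$.

In both cases $G$ preserves orientation and has at least three fixed points. It has zero entropy by Lemma~\ref{L:zero}. It has no wandering points, by Corollary~\ref{C:homeo} or Proposition~\ref{P:nw}, so its recurrent points are dense. Suppose that $G$ is not the identity, and choose a recurrent point $z$ which is not fixed.

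\smallskip

\emph{Step 2: A non-constant rotation number.}
By Theorem~\ref{T:LT}(3), $z$ lies in an invariant annulus without fixed points. The complement of this annulus consists of two invariant non-separating continua, and one of them contains $E$. By the Cartwright--Littlewood theorem we can choose fixed points $a$ and $b$, one in each of them. If $E\ne\emptyset$ we take $b$ in the interior of $E$, so that $a\in\tS$. Put $A=\Sigma\setminus\{a,b\}$ and fix a lift $\check G$ of $G|_A$.

No point of $A$ is escaping. Indeed, the orbit of an escaping point $y$ would converge to $a$ or to $b$. It cannot converge to an interior point of $E$, because $G$ is the identity on $E$. If it converges to a fixed point $c\in\tS$, then $\pi y=\pi c$, because $\pi y$ is recurrent. So $y\in\Gamma c$ is fixed, and $y=c\notin A$.

By Theorem~\ref{T:LT}(1) the rotation number $\rho$ is therefore a continuous invariant function on all of $A$. It is an integer at every fixed point in $A$, and there is such a point. On the other hand $\rho(z)\notin\Z$ by Corollary~\ref{C:annulus}(1). So $\rho$ is not constant.

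\smallskip

\emph{Step 3: A path whose orbit stays in a compact set.}
By Theorem~\ref{T:LT}(2), $\rho$ takes at most two values on the union of the Birkhoff recurrence classes of $a$ and $b$. Choose a nondegenerate compact interval $J\subseteq\rho(A)$ which contains neither these values nor an integer. Since $A$ is path connected, there is a path $\sigma\subseteq A$ with $\rho(\sigma)=J$. Let $Q$ be the closure of $\bigcup_{n\ge0}G^n\sigma$.

Suppose that $a\in Q$. Then $G^{n_i}y_i\to a$ for some $n_i\to\infty$ and some points $y_i\in\sigma$ converging to a point $y\in\sigma$. So there is a Birkhoff connection from $y$ to $a$. There is also one from $a$ to $y$. Indeed, let $V$ and $V'$ be open neighborhoods of $y$ and $a$. A nonempty set $V\cap G^{-n}V'$ contains a recurrent point, and this point returns to $V$ after time $n$. So $y$ is in the class of $a$, contrary to the choice of $J$. In the same way $b\notin Q$.

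Thus $Q\subseteq A$ and $\rho(Q)=J$. Since $J$ contains no integer, $Q$ misses $E$. So $Q$ is a compact forward invariant subset of $A\cap\tS$.

\smallskip

\emph{Step 4: Counting.}
Identify $A$ with $\T\times\R$. For $y\in A$ with lift $\check y$, let $\Psi_n(y)$ be the first coordinate of $\check G^n\check y-\check y$. The function $\Psi_n$ is continuous, and $\Psi_n(y)/n\to\rho(y)$ for $y\in Q$. Choose $\eps\le\eps_0$ such that any two points of $Q$ within distance $\eps$ have angular coordinates within $1/4$ and values of $\Psi_1$ within $1/4$.

Let $y,y'\in\sigma$ satisfy $d_{n+1}(y,y')\le\eps$, and choose lifts whose first coordinates are within $1/4$. By induction the first coordinates of their $t$-th images are within $1/4$ for all $t\le n$: they are within $1/2$ by the previous step, and within $1/4$ modulo $1$. So $|\Psi_n(y)-\Psi_n(y')|\le1/2$. By~\eqref{E:chain},
\[
\tfrac12\cov(n+1,\eps,\tf,\sigma)\ \ge\ \max_\sigma\Psi_n-\min_\sigma\Psi_n\ \ge\ n|J|-o(n).
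\]
This contradicts Lemma~\ref{L:lift}(2).
\end{proof}

\subsection{Proof of the gap theorem}\label{SS:end}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
Assume that (a) and (b) fail. By Corollary~\ref{C:homeo}, $f$ is a non-periodic homeomorphism with sublinear complexity, and every point is recurrent for every iterate. We must show that $f$ has exactly $\chi(S)$ periodic points.

Let $S$ be closed and orientable. By Propositions~\ref{P:lift} and~\ref{P:twist} the genus is at most one, and on the torus $f$ has no periodic points. On the sphere $f$ has at most two periodic points, by Proposition~\ref{P:twist} applied to an even iterate. The map $f^2$ has a fixed point by the Lefschetz theorem, and a second one by Brouwer's theorem applied to the complement of the first.

Let $S$ be closed and non-orientable. Then $f$ lifts to a non-periodic homeomorphism of the orientation double cover, which has sublinear complexity by Lemma~\ref{L:lift}(2). The Euler characteristic and the number of periodic points are both doubled, so the claim follows from the orientable case.

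Finally let $S$ have boundary. The double of $f$ acts on a closed surface of Euler characteristic $2\chi(S)$. It is a factor of two disjoint copies of $f$, so it has sublinear complexity. Hence $\chi(S)\geq0$ and the double has exactly $2\chi(S)$ periodic points. This settles the case $\chi(S)=0$. If $\chi(S)=1$, then $S$ is the disc. By Brouwer's theorem $f^2$ has an interior fixed point. This point accounts for both periodic points of the double, so it is the only periodic point of $f$.
\end{proof}

\section{Flexibility of Polynomial Entropy}

In this section $M$ is a compact connected smooth manifold of dimension $\nu\ge2$, possibly with boundary. On a compact coordinate region we measure distances in the coordinates, which changes them only by bounded factors. Constants in upper bounds may depend on $\eps$ and on the map, but not on $n$.

\subsection{Values in $[1,\infty]$ on every manifold}

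\begin{thm}\label{T:large}
For every $\alpha\in[1,\infty]$ there is a $C^\infty$ diffeomorphism $f$ of $M$, supported in a ball, with $\hpol(f)=\alpha$.
\end{thm}

For $\alpha=\infty$ take a diffeomorphism with a horseshoe. From now on let $\alpha=m+\beta$, where $m\ge1$ is an integer and $0\le\beta<1$.

The orbits of our map move in one direction through $m+1$ stations, and they may wait for a long time between two stations. Independent waiting times are also the source of complexity in~\cite{HL} and in the one-way horseshoes of~\cite{RRS}. Here each of the first $m$ stations is crossed at unit speed and contributes a factor $n$. The last one is crossed slowly, so that the crossing time is seen only roughly, and it contributes a factor $n^\beta$.

\smallskip

\emph{The construction.} We use coordinates $(x,y)\in\R\times\R^{\nu-1}$ and call $y$ the \emph{height}. Put $b(y)=\exp(-1/|y|^2)$ and $b(0)=0$. Choose smooth functions $w,\lambda,\kappa$ with values in $[0,1]$ as follows.
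\begin{itemize}
\item $w$ is even and nonincreasing on $[0,\infty)$, equals $1$ on $[-2,2]$, and vanishes outside $(-4,4)$.
\item $\lambda$ equals $1$ on $[-2,10m+2]$, is monotone on each side of this interval, and vanishes outside $(-3,10m+3)$.
\item $\kappa(y)=1$ for $|y|\le1$ and $\kappa(y)=0$ for $|y|\ge2$.
\end{itemize}
Put $v_j=1$ for $0\le j<m$ and $v_m=b^{1-\beta}$, and define
\[
V(x,y)=\lambda(x)\kappa(y)\Big(b(y)+\sum_{j=0}^m w(x-10j)\big(v_j(y)-b(y)\big)\Big).
\]
This is a $C^\infty$ function with compact support, and $0\le V\le1$. For each $y$, the function $V(\cdot,y)$ is nondecreasing on $[10j-5,10j]$ and nonincreasing on $[10j,10j+5]$. Let $\Phi^t$ be the flow of $V\partial_x$.

Let $\varphi\colon\R\to[-1,1]$ be smooth and supported in $(0,1)$, with $\varphi(\frac14)=-1$ and $\varphi(\frac34)=1$. Let $\mu$ be smooth, supported in $\{|y|<1\}$, and equal to $1$ for $|y|\le\frac12$. Let $e_1$ be the first basis vector of $\R^{\nu-1}$. For small $a\in(0,\frac12)$ the map
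\[
g(x,y)=\Big(x,\ y+a\,\mu(y)\sum_{j=1}^{m-1}\varphi(x-10j)\,e_1\Big)
\]
is a diffeomorphism. Put $f=g\circ\Phi^1$. It is supported in $P=[-5,10m+5]\times\{|y|\le2\}$, which we embed in a ball of $M$.

Let $(x_k,y_k)$ be an orbit of $f$. For $k\le t\le k+1$ let $x(t)$ be the first coordinate of $\Phi^{t-k}(x_k,y_k)$. The height can change only at an integer time at which $x\in(10j,10j+1)$ for some $1\le j\le m-1$, and $|y|<1$. There $V=1$ both before and after the change. So the height changes at most once for each $j$. Moreover $\dot x$ is nondecreasing while $x\in[10j-5,10j]$ and nonincreasing while $x\in[10j,10j+5]$, for every $0\le j\le m$.

Theorem~\ref{T:large} follows from Propositions~\ref{P:lower} and~\ref{P:upper}.

\begin{prop}\label{P:lower}
$\hpol(f)\ge m+\beta$.
\end{prop}

\begin{proof}
We consider only heights $se_1$ with $s\in\R$, and write $s$ for $se_1$. Let $t_j$ be the time at which $x(t)=10j$. Let $s_0$ be the initial height and $s_j$ the height after station $j$. For $j<m$ and $0<s_j\le1$ we have $t_{j+1}=t_j+T_j(s_j)$, where
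\[
T_j(s)=\int_{10j}^{10j+10}\frac{dx}{V(x,s)}\in\Big[\frac{2}{b(s)},\frac{10}{b(s)}\Big].
\]
So $T_j$ is continuous and tends to $\infty$ as $s\to0$. Put $B=10/b(a/2)+1$. Let $k_0,\dots,k_{m-1}$ be integers in $[0,n]$ with $k_{j+1}-k_j>B$. For large $n$ there are at least $cn^m$ such sequences, with $c>0$ independent of $n$.

We claim that for each $j\le m-1$ there is a path of initial points along which $t_i\in[k_i-\frac34,k_i-\frac14]$ for all $i\le j$, while $s_j$ stays in $[0,a/2]$ and runs from $0$ to $a/2$. For $j=0$ take $s\mapsto f^{-k_0}(\frac12,s)$.

Suppose that we have such a path for some $j<m-1$. Restrict it to the part after the last zero of $s_j$. There $t_{j+1}$ is continuous. It tends to $\infty$ at one end and is less than $k_{j+1}-1$ at the other. So on a closed subpath it stays in $[k_{j+1}-\frac34,k_{j+1}-\frac14]$ and runs through this whole interval. On this subpath
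\[
s_{j+1}=s_j+a\,\varphi(k_{j+1}-t_{j+1})
\]
takes a negative value and a value at least $a$. A smaller subpath has the required properties, which proves the claim.

Along the path for $j=m-1$, the time $t_m$ takes every value in $[2n,3n]$, provided $n\geq B$. For these orbits $2/b(s_{m-1})\le3n+1$, so $b(s_{m-1})\ge1/(2n)$. Their speed on $[10m,10m+2]$ is thus at least $(2n)^{\beta-1}$. Choose orbits for which $t_m$ runs through integers in $[2n,3n]$ spaced $\lceil(2n)^{1-\beta}\rceil$ apart. There are at least $n^\beta/4$ of them.

Consider two of all the chosen orbits. If $k_j<k_j'$ for some $j$, then at time $k_j$ one has $x\ge10j+\frac14$ and the other has $x\le10j$. If all the $k_j$ agree and $t_m<t_m'$, then at time $t_m'$ one has $x\ge10m+1$ and the other has $x=10m$. So $\sep(3n+1,\frac15,f)\ge\frac c4n^{m+\beta}$ for large $n$.
\end{proof}

For the upper bound we show that an orbit is essentially determined by the times at which it passes the stations. Let $\mathcal C$ be the set of nondecreasing concave $1$-Lipschitz functions $[0,\infty)\to[0,5]$.

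\begin{lem}\label{L:concave}
For every $\eps>0$ there is $C$ such that for $n\geq3$ the set $\mathcal C$ can be split into at most $(\log n)^C$ classes, in each of which any two functions differ by at most $\eps$ on $[0,n]$.
\end{lem}

\begin{proof}
Each $u\in\mathcal C$ satisfies $u'(s)\le\min\{1,5/s\}$ almost everywhere. So there is a partition of $[0,n]$ into $O(\log n)$ intervals, on each of which every $u\in\mathcal C$ varies by at most $\eps/3$. Classify $u$ by the values of $\lfloor3u/\eps\rfloor$ at the partition points. These values form a nondecreasing word of length $O(\log n)$ over a fixed finite alphabet. Such a word is determined by the number of occurrences of each letter.
\end{proof}

\begin{prop}\label{P:upper}
$\hpol(f)\le m+\beta$.
\end{prop}

\begin{proof}
Fix $\eps>0$ with $1/\eps\in\Z$, and consider an orbit in $P$ during the time interval $[0,n]$. Let $\tau_j$ be the first time in $[0,n]$ at which $x(t)\ge10j$, and put $\tau_j=n$ if there is none. Put
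\[
x_j^{\pm}(t)=\min\big\{5,\max\{0,\pm(x(t)-10j)\}\big\}.
\]
Then $x(t)=5m+\sum_{j=0}^m\big(x_j^+(t)-x_j^-(t)\big)$. By the monotonicity properties of $\dot x$ there are $u_j^\pm\in\mathcal C$ such that
\begin{equation}\label{E:profile}
x_j^\pm(t)=u_j^\pm\big(\max\{0,\pm(t-\tau_j)\}\big)\qquad\text{for }0\le t\le n.
\end{equation}
Here we take $u_j^\pm$ constant beyond the range of arguments that occur.

Write $\kappa=\kappa(y_n)$, $b=b(y_n)$ and $\ell=\kappa b^{1-\beta}$. The height does not change in the region $x\ge10m-5$, so the functions $u_m^\pm$ are $\ell$-Lipschitz. Put $\Delta=\tau_m-\tau_{m-1}\le n$. Between the times $\tau_{m-1}$ and $\tau_m$ the speed is at least $\kappa b$, so $\kappa b\Delta\le10$. Hence
\[
\ell\Delta=\kappa^\beta(\kappa b\Delta)^{1-\beta}\Delta^\beta\le10n^\beta.
\]
Let $\bar\ell\le1$ be the least power of $2$ which is at least $\max\{\ell,1/n\}$. Then $\bar\ell\Delta\le20n^\beta$. We record the following data about the orbit.
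\begin{enumerate}
\item The integers $\lfloor\tau_j/\eps\rfloor$ for $j<m$. There are $O(n^m)$ possibilities.
\item The numbers $\bar\ell$ and $\lfloor\bar\ell\Delta/\eps\rfloor$. There are $O(n^\beta\log n)$ possibilities.
\item The classes of the functions $u_j^\pm$ in Lemma~\ref{L:concave}. There are $(\log n)^{O(1)}$ possibilities.
\item The stations at which the height changes during $[1,n]$, and the successive heights up to an error $\eps$. There are $O(1)$ possibilities.
\end{enumerate}
Take two orbits with the same data. A change of height at station $j$ happens at time $\lfloor\tau_j\rfloor+1$, which is determined by (1). So their heights are within $\eps$ at all integer times in $[0,n]$. We have $|\tau_j-\tau_j'|\le\eps$ for $j<m$, and $\bar\ell\,|\tau_m-\tau_m'|\le2\eps$. By~\eqref{E:profile} the corresponding functions $x_j^\pm$ differ by at most $3\eps$. Therefore
\[
\cov\big(n,(6m+7)\eps,f,P\big)\le n^{m+\beta}(\log n)^{O(1)}.
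\]
Outside $P$ the map is the identity.
\end{proof}

\subsection{Values in $(0,1)$ on manifolds with a circle action}

\begin{thm}\label{T:small}
If $M$ admits a nontrivial smooth action of the circle, then for every $\alpha\in(0,1)$ there is a $C^\infty$ diffeomorphism $f$ of $M$ with $\hpol(f)=\alpha$.
\end{thm}

We use the method of Anosov and Katok~\cite{AK}, with conjugacies supported in disjoint thin tubes. The conjugacies have distortion $e^L$. The point is that the conjugated vector field has $C^k$ norm only $O(L^ke^L)$ for every $k$, and not a higher power of $e^L$. This lets the complexity reach a polynomial size with no loss of smoothness.

\begin{proof}
We may assume that the action $(R_t)_{t\in\T}$ is effective and isometric. It is then free on a dense open set. So the interior of $M$ contains an invariant tube $B\times\T$, where $B\subseteq\R^{\nu-1}$ is a closed ball and $R_t(r,\theta)=(r,\theta+t)$. Choose disjoint closed balls $B_i$, $i\geq1$, in the interior of $B$, converging to a point. Let $r_i$ be the centre of $B_i$ and put $A_i=B_i\times\T$. Let $\psi_i\colon B_i\to[0,1]$ be smooth and supported in the interior of $B_i$, with $\psi_i(r_i)=1$.

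\smallskip

\emph{Step 1: The conjugacies.}
Fix $i$ and an integer $q\ge4$. Let $m_s$ be the flow on $\T$ of the vector field $-(2\pi q)^{-1}\sin(2\pi q\theta)\,\partial_\theta$. It commutes with the rotation by $1/q$, fixes $0$ and $\frac1{2q}$, and satisfies
\begin{equation}\label{E:mobius}
\tan\big(\pi q\,m_s(\theta)\big)=e^{-s}\tan(\pi q\theta),\qquad \Lip m_s\le e^{|s|},\qquad |m_s(\theta)-m_{s'}(\theta)|\le|s-s'|.
\end{equation}
For $L\ge1$ define $u(r,\theta)=(r,m_{L\psi_i(r)}(\theta))$ on $A_i$. Differentiating the first identity in~\eqref{E:mobius} shows that $\Phi^\tau=uR_\tau u^{-1}$ is the flow of
\[
X=\big(e^{-L\psi_i(r)}\cos^2(\pi q\theta)+e^{L\psi_i(r)}\sin^2(\pi q\theta)\big)\partial_\theta.
\]
Thus $|X|\le e^L$ and $\|X\|_{C^k}\le C(i,q,k)L^ke^L$.

Next choose a diffeomorphism $g$ supported in the interior of $A_i$ which depends only on $i$ and $q$, commutes with $R_{1/q}$, fixes $(r_i,0)$, and sends $(r_i,\frac1{2q})$ to a point with angle $\frac12+\frac1{2q}$. To get it, first push each of the points $(r_i,\frac1{2q}+\frac jq)$ slightly in the $r$-direction, to the level $r_i'\neq r_i$. Then apply a shear $(r,\theta)\mapsto(r,\theta+\zeta(r))$, where $\zeta$ is supported in the interior of $B_i$, $\zeta(r_i)=0$ and $\zeta(r_i')=\frac12$. The map $h=g\circ u$ commutes with $R_{1/q}$ and is supported in the interior of $A_i$.

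\smallskip

\emph{Step 2: The choice of parameters.}
For small $\delta>0$ put $L=\alpha\log(1/\delta)$, so that $e^L=\delta^{-\alpha}$. Then $\|\delta X\|_{C^k}\le C(i,q,k)L^k\delta^{1-\alpha}$, which tends to $0$ as $\delta\to0$. So we can start with $q_1=4$ and choose $q_{i+1}\geq8q_i$, a multiple of $q_i$, so large that for $q=q_i$ and all $\delta\in[1/q_{i+1},2/q_{i+1}]$ we have
\begin{equation}\label{E:L}
L\ge\max\{i,\ q_i,\ \Lip\psi_i,\ \Lip g\},
\end{equation}
and $R_{-\delta}\,g\,\Phi^\delta g^{-1}$ is within $2^{-i}$ of the identity of $A_i$ in the $C^i$ norm.

Put $\omega=\sum_j1/q_j$ and $\delta_i=\sum_{j>i}1/q_j\in[1/q_{i+1},2/q_{i+1}]$. Then $\omega=p_i/q_i+\delta_i$ with $p_i\in\Z$. Let $h_i$ be the conjugacy for $q=q_i$ and $L=L_i=\alpha\log(1/\delta_i)$. Define
\[
f=h_iR_\omega h_i^{-1}\ \text{ on }A_i,\qquad f=R_\omega\ \text{ outside }\bigcup\nolimits_iA_i.
\]
Dropping the index $i$, on $A_i$ we have
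\begin{equation}\label{E:iter}
f^t=R_{tp/q}\,g\,\Phi^{t\delta}g^{-1},\qquad f^t\big(h(r,\theta)\big)=R_{tp/q}\,h(r,\theta+t\delta).
\end{equation}
So $R_{-\omega}f$ is made of diffeomorphisms with disjoint supports whose distances to the identity are summable in every $C^k$ norm. Hence $f$ is a $C^\infty$ diffeomorphism.

\smallskip

\emph{Step 3: The lower bound.}
Work in $A_i$ with $i$ large. Put $\eta=50Le^{-L}$, and consider the points
\[
z_j=h\big(r_i,\tfrac1{2q}-j\eta\big),\qquad 0\le j\le\frac1{4q\eta}.
\]
By~\eqref{E:L} there are at least $\delta^{-\alpha}/(200L^2)$ of them. Given $j<j'$, put $t=\lfloor j\eta/\delta\rfloor<1/\delta$. By~\eqref{E:iter},
\[
f^tz_j=R_{tp/q}\,h\big(r_i,\tfrac1{2q}-\xi\big),\qquad f^tz_{j'}=R_{tp/q}\,h\big(r_i,\tfrac1{2q}-\xi'\big),
\]
where $0\le\xi<\delta$ and $\eta\le\xi'\le\frac1{4q}+\delta\le\frac1{2q}$. The point $h(r_i,\frac1{2q}-\xi)$ is within $Le^L\delta=L\delta^{1-\alpha}$ of $g(r_i,\frac1{2q})$, whose angle is $\frac12+\frac1{2q}$. On the other hand~\eqref{E:mobius} gives
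\[
0\le m_L\big(\tfrac1{2q}-\xi'\big)\le\frac{e^{-L}\cot(\pi q\xi')}{\pi q}\le\frac{e^{-L}}{\xi'}\le\frac1{50L}.
\]
So $h(r_i,\frac1{2q}-\xi')$ is within $\frac1{50}$ of $g(r_i,0)=(r_i,0)$. For large $i$ the two angles thus differ by more than $\frac14$. Therefore
\[
\sep\big(\lceil1/\delta_i\rceil,\tfrac14,f\big)\ge\frac{\delta_i^{-\alpha}}{200L_i^2},
\]
and $\hpol(f)\ge\alpha$.

\smallskip

\emph{Step 4: The upper bound.}
Fix $\eps\in(0,1)$ and let $n$ be large. By~\eqref{E:L} and~\eqref{E:iter},
\[
d(f^tz,R_{t\omega}z)\le2nL_i\delta_i^{1-\alpha}\qquad\text{for }z\in A_i,\ 0\le t\le n.
\]
Call $A_i$ \emph{active} if the right-hand side exceeds $\eps$. Outside the active tubes the orbits stay $\eps$-close to those of an isometry up to time $n$. So this part of $M$ is covered by $O(1)$ sets of $d_n$-diameter $O(\eps)$. For an active tube we have $L_i=O(\log n)$. Since $i\le L_i$, there are $O(\log n)$ active tubes.

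Fix an active tube and put $\eps'=\eps/L$. Split $B_i$ into $L^{O(1)}$ pieces of diameter at most $\eps'/L^2$. On one piece, $L\psi_i$ is within $\eps'$ of a constant $s\in[0,L]$. Choose a set $\Theta\subseteq\T$ which is $\eps'e^{-L}$-dense in the image of $[0,n\delta]$ in $\T$. Since $\min\{1,n\delta\}\le(n\delta)^\alpha$, we can do this with
\[
\#\Theta\le1+\frac{\min\{1,n\delta\}\,\delta^{-\alpha}}{\eps'}\le1+\frac{n^\alpha}{\eps'}.
\]
For each $\tau\in\Theta$, the map $\theta\mapsto m_s(\theta+\tau)$ is a homeomorphism of $\T$. So $\lceil1/\eps'\rceil$ points cut $\T$ into arcs whose images have length at most $\eps'$. All these points together cut $\T$ into $O(n^\alpha L^2)$ arcs.

Let $(r,\theta)$ and $(r',\theta')$ lie in the product of the piece with one of these arcs. By~\eqref{E:mobius}, the points $u(r,\theta+\tau)$ and $u(r',\theta'+\tau)$ are within $6\eps'$ for all $\tau\in[0,n\delta]$. By~\eqref{E:L} and~\eqref{E:iter}, the $h$-image of this product has $d_n$-diameter at most $6\eps$. Summing over the pieces and over the active tubes, we cover $M$ by $n^\alpha(\log n)^{O(1)}$ sets of $d_n$-diameter $O(\eps)$. Hence $\hpol(f)\le\alpha$.
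\end{proof}

\begin{rem}
Banerjee, Kunde and Wei~\cite{BKW} ask whether a $C^\infty$ Anosov--Katok diffeomorphism can have positive polynomial entropy. Their conjugacies preserve area and ours do not, so Theorem~\ref{T:small} concerns only the non-conservative version of their question.
\end{rem}

\subsection{Possible values on surfaces}

We can now prove~\eqref{E:range}.

\begin{thm}\label{T:values}
Let $S$ be a compact connected surface. Polynomial entropy takes the same set of values on continuous surjections, on homeomorphisms, and on $C^\infty$ diffeomorphisms of $S$.
\begin{enumerate}
\item If $\chi(S)\ge0$, this set is $[0,\infty]$.
\item If $\chi(S)<0$, this set is $\{0\}\cup[1,\infty]$. A continuous surjection has polynomial entropy $0$ if and only if it is a periodic homeomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Periodic homeomorphisms have polynomial entropy $0$, and Theorem~\ref{T:large} gives all values in $[1,\infty]$. The surfaces with $\chi(S)\ge0$ are the sphere, the projective plane, the disc, the annulus, the M\"obius band, the torus and the Klein bottle. Each of them has a nontrivial smooth circle action, so Theorem~\ref{T:small} gives all values in $(0,1)$. If $\chi(S)<0$ and $\hpol(f)<1$, then $f$ is a periodic homeomorphism by Theorem~\ref{T:rigid}.
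\end{proof}

\begin{rem}
Surjectivity cannot be dropped from Theorem~\ref{T:rigid}. To see this, retract $S$ onto a disc and then apply a diffeomorphism of the disc with polynomial entropy $\frac12$. The linear bound cannot be improved either. A twist map supported in an annulus exists on every surface, and its orbit growth is exactly linear~\cite{CP}.
\end{rem}

Theorem~\ref{T:rigid} applies to area-preserving and to real-analytic maps, but our examples are not designed to be of either kind. In higher dimensions, Theorems~\ref{T:large} and~\ref{T:small} leave open only the values in $(0,1)$ on manifolds without a smooth circle action.

\begin{Q}
Which values does polynomial entropy take on area-preserving $C^\infty$ diffeomorphisms, or on real-analytic diffeomorphisms, of a given surface? Is every homeomorphism with sublinear complexity of a closed hyperbolic manifold of dimension at least three periodic?
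\end{Q}

A faithful action of the $p$-adic integers contains a non-periodic equicontinuous homeomorphism. So a positive answer to the second question would include the Hilbert--Smith conjecture for these manifolds. That conjecture was proved in dimension three by Pardon~\cite{Par}, and a proof in all dimensions has been announced in~\cite{OAI}.

\begin{thebibliography}{99}

\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

\bibitem{ACM} A. Artigue, D. Carrasco-Olivera and I. Monteverde, \emph{Polynomial entropy and expansivity}, Acta Math. Hungar. \textbf{152} (2017), 140--149.

\bibitem{BKW} S. Banerjee, P. Kunde and D. Wei, \emph{Slow entropy for some Anosov--Katok diffeomorphisms}, arXiv:2109.08602.

\bibitem{BHM} F. Blanchard, B. Host and A. Maass, \emph{Topological complexity}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 641--662.

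\bibitem{BK} C. Bonatti and B. Kolev, \emph{Surface homeomorphisms with zero dimensional singular set}, Topology Appl. \textbf{90} (1998), 69--95; arXiv:math/0303261.

\bibitem{CPR} S. Cantat and O. Paris-Romaskevich, \emph{Automorphisms of compact K\"ahler manifolds with slow dynamics}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1351--1389.

\bibitem{CL} M. L. Cartwright and J. E. Littlewood, \emph{Some fixed point theorems}, Ann. of Math. \textbf{54} (1951), 1--37.

\bibitem{CdP} J. Correa and H. de Paula, \emph{Polynomial entropy of Morse--Smale diffeomorphisms on surfaces}, arXiv:2203.08336.

\bibitem{CP} J. Correa and E. R. Pujals, \emph{Orders of growth and generalized entropy}, arXiv:2003.01257.

\bibitem{DK} M. \DJ ori\'c and J. Kati\'c, \emph{Polynomial entropy on regular curves}, arXiv:2602.19256.

\bibitem{DKP} M. \DJ ori\'c, J. Kati\'c and M. Peri\'c, \emph{A flexibility result for polynomial entropy of pointwise periodic homeomorphisms}, arXiv:2606.28283.

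\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{FW} N. J. Fine and H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{Fr} J. Franks, \emph{A new proof of the Brouwer plane translation theorem}, Ergodic Theory Dynam. Systems \textbf{12} (1992), 217--226.

\bibitem{FH} J. Franks and M. Handel, \emph{Entropy zero area preserving diffeomorphisms of $S^2$}, Geom. Topol. \textbf{16} (2012), 2187--2284.

\bibitem{HL} L. Hauseux and F. Le Roux, \emph{Entropie polynomiale des hom\'eomorphismes de Brouwer}, Ann. H. Lebesgue \textbf{2} (2019), 39--57.

\bibitem{KP} B. Kolev and M.-C. P\'erou\`eme, \emph{Recurrent surface homeomorphisms}, Math. Proc. Cambridge Philos. Soc. \textbf{124} (1998), 161--168.

\bibitem{Lab} C. Labrousse, \emph{Polynomial entropy for the circle homeomorphisms and for $C^1$ nonvanishing vector fields on $\T^2$}, arXiv:1311.0213.

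\bibitem{LT} P. Le Calvez and F. Tal, \emph{Topological horseshoes for surface homeomorphisms}, Duke Math. J. \textbf{171} (2022), 2519--2626; arXiv:1803.04557.

\bibitem{Man} A. Manning, \emph{Topological entropy and the first homology group}, Dynamical Systems, Warwick 1974, Lecture Notes in Math. 468, Springer, 1975, 185--190.

\bibitem{Mar} J.-P. Marco, \emph{Polynomial entropies and integrable Hamiltonian systems}, Regul. Chaotic Dyn. \textbf{18} (2013), 623--655.

\bibitem{MH} M. Morse and G. A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. \textbf{60} (1938), 815--866.

\bibitem{OAI} OpenAI, \emph{The Hilbert--Smith conjecture in every finite dimension}, preprint, 2026, github.com/openai/math.

\bibitem{Par} J. Pardon, \emph{The Hilbert--Smith conjecture for three-manifolds}, J. Amer. Math. Soc. \textbf{26} (2013), 879--899.

\bibitem{Pol} L. Polterovich, \emph{Growth of maps, distortion in groups and symplectic geometry}, Invent. Math. \textbf{150} (2002), 655--686.

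\bibitem{RRS} S. Roth, Z. Roth and \v L. Snoha, \emph{Rigidity and flexibility of polynomial entropy}, arXiv:2107.13695.

\bibitem{Wal} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\end{thebibliography}

\end{document}
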